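\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{ntt}[thm]{Notation}
\newtheorem*{clm}{Claim}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The powers of the maximal ideal of $\mathcal{L}(L_p)$]{Operators on $L_p$ beyond its complemented subspaces: the powers of the maximal ideal}
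\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Complemented subspaces of $L_p$, Bourgain-Rosenthal-Schechtman spaces, operator ideals, factorization property}
\subjclass[2020]{46B09, 46B25, 46E30, 47A68, 47L20}

\begin{abstract}
For $1<p<\infty$, $p\neq 2$, we construct an operator on $L_p$ that preserves no copy of $\ell_p$ and yet lies outside the closed ideal generated by all complemented subspaces of $L_p$ that are not isomorphic to $L_p$. Hence, neither the Bourgain-Rosenthal-Schechtman spaces nor any larger class of such subspaces generate the maximal ideal of $\mathcal{L}(L_p)$. More generally, we prove that the closed powers of the maximal ideal are strictly decreasing, and that there are $2^{\mathfrak c}$ closed ideals between any two consecutive powers. The operators are formal inclusions between explicit mixed-norm spaces.
\end{abstract}

\maketitle

\tableofcontents

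\section{Introduction}

Let $1<p<\infty$, $p\neq 2$, and let $\mathcal{L}(L_p)$ be the algebra of bounded linear operators on $L_p=L_p[0,1]$. Call a complemented subspace of $L_p$ \emph{proper} if it is not isomorphic to $L_p$. After Rosenthal's space $X_p$ \cite{rosenthal} and Schechtman's infinite list \cite{schechtman}, Bourgain, Rosenthal, and Schechtman constructed in 1981 a transfinite hierarchy $(R_\alpha^p)_{\alpha<\omega_1}$ of proper complemented subspaces \cite{brs}. In one sense this hierarchy exhausts $L_p$: a separable Banach space that contains every $R_\alpha^p$ contains $L_p$. Its isomorphism classes were determined by Alspach \cite{alspach}. Recently, Konstantos and Motakis \cite{km} developed a method for reducing operators on these spaces and proved that their standard bases have the factorization property. Further results on these spaces appear in \cite{konstantos} and \cite{kms}.

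Complemented subspaces are also a classical source of closed ideals. By the work of Johnson, Maurey, Schechtman, and Tzafriri \cite{jmst}, the set
\[\M_p=\{T\in\mathcal{L}(L_p):\text{the identity of }L_p\text{ does not factor through }T\}\]
is the largest proper ideal of $\mathcal{L}(L_p)$, and it consists of the operators that preserve no copy of $L_p$. It contains the ideal $\mathcal{J}_p$, defined as the closed linear span of the operators that factor through proper complemented subspaces. The ideal $\mathcal J_p$ is very large. It contains the ideals generated by the spaces $R_\alpha^p$. It contains the strictly singular operators, because these factor through $\ell_p$ (see \cite[Section 1]{js21}), and hence the continuum of ideals found by Schlumprecht and Zs\'ak \cite{sz}. It also contains the $2^{\mathfrak c}$ closed ideals of Johnson and Schechtman \cite{js21}, which are generated by operators that factor through $X_p$.

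This leads to a basic question: is $\mathcal{J}_p=\M_p$? A positive answer would reduce the study of the operators in $\M_p$, up to an arbitrarily small error, to the study of proper complemented subspaces. We show that the answer is negative, even for $\ell_p$-strictly singular operators, that is, operators that preserve no copy of $\ell_p$.

\begin{thmA}\label{thm A}
Let $1<p<\infty$, $p\neq2$. There exists an $\ell_p$-strictly singular operator $T\in\mathcal{L}(L_p)$ that does not belong to $\mathcal{J}_p$. If $p>2$, then $T$ does not even belong to the closed linear span of the operators that factor through subspaces of $L_p$ containing no copy of $L_p$.
\end{thmA}

The proof needs no classification of complemented subspaces, because the obstruction is algebraic. For $k\in\N$, let $\M_p^k$ be the closed linear span of the products of $k$ members of $\M_p$. Since a projection is equal to each of its powers, $\mathcal{J}_p\subset\M_p^k$ for all $k$. Our main result shows that the lattice of closed ideals above $\mathcal J_p$ has the largest possible cardinality.

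\begin{thmA}\label{thm B}
Let $1<p<\infty$, $p\neq2$. Then
\[\M_p\supsetneq\M_p^2\supsetneq\M_p^3\supsetneq\cdots\supsetneq\mathcal{J}_p.\]
Furthermore, for every $k\in\N$, the power set of $\R$ is order isomorphic to a collection of closed ideals of $\mathcal{L}(L_p)$ between $\M_p^{k+1}$ and $\M_p^k$. In particular, there are exactly $2^{\mathfrak c}$ closed ideals between $\M_p^{k+1}$ and $\M_p^k$.
\end{thmA}

To our knowledge, no closed ideal $\mathcal I$ with $\mathcal J_p\subset\mathcal I\subsetneq\M_p$ was previously known. The closest earlier result is due to Johnson and Schechtman \cite{js24}: the compact operators form the only non-trivial closed ideal of $\mathcal{L}(L_p)$ with a one-sided approximate identity. An ideal with such an approximate identity equals its closed square, so Theorem \ref{thm B} strengthens their result in the case of $\M_p$. A commutative precedent is the theorem of Varopoulos \cite{varopoulos} that the square of the ideal of continuous measures on a non-discrete locally compact abelian group is not dense in that ideal. We do not consider $p=1$; for recent work on large ideals of $\mathcal{L}(L_1)$, see \cite{nasseri}.

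For $p>2$, the operator of Theorem \ref{thm A} is easy to describe. Let $\Gamma$ be the set of non-empty finite subsets of $\N$, and consider the coordinate functions $(r_n)_{n\in\N}$ and $(r_\gamma)_{\gamma\in\Gamma}$ of $\{-1,1\}^\N\times\{-1,1\}^\Gamma$. Let $\G$ be the $\sigma$-algebra generated by the functions $r_n$ and $r_\gamma(1+\prod_{n\in\gamma}r_n)$. In other words, the sign $r_\gamma$ is erased unless $\prod_{n\in\gamma}r_n=1$. Our operator is the formal inclusion
\[L_p(\G)\to L_p\big(\{-1,1\}^\Gamma;L_2(\{-1,1\}^\N)\big),\]
whose domain and codomain are both isomorphic to $L_p$.

Section \ref{fine section} contains the general tools. We attach random measures to sequences of square functions and show that an operator in $\M_p$ produces random measures whose only atoms are at fixed points. Limits of square functions were used in this spirit in \cite[Section 9]{jmst} and \cite{djs}, and the analysis of operators through the atoms of random measures goes back to Kalton \cite{kalton}. We connect these ideas to $\M_p$ through the factorization property of the Haar system, due to Andrew \cite{andrew}.

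In Section \ref{tower section} we iterate the above erasure $k$ times and obtain an inclusion that is a product of $k$ members of $\M_p$. The central argument is in Section \ref{trace section}. There we prove that a trace functional, which has the value one at this inclusion, vanishes on all products of $k+1$ members of $\M_p$. Each factor allows us to restrict to a small subgroup and renormalize without increasing the square function too much, and this removes one level of erasure. Section \ref{ideal section} adds quantitative parameters to the construction. We then complete the proof of Theorem \ref{thm B} with an almost disjoint family, as in \cite{js21}.

\section{Notation and concepts}

This section fixes our terminology and lists the known results that we use.

Scalars are real, operators are bounded and linear, and subspaces are closed. We write $q=p/(p-1)$. The map $T\mapsto T^*$ is an isometric anti-isomorphism from $\mathcal{L}(L_p)$ onto $\mathcal{L}(L_q)$ that takes $\M_p^k$ onto $\M_q^k$. We therefore \emph{fix $2<p<\infty$ from now on}.

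Probability spaces and Hilbert spaces are separable. The characteristic function of a set $A$ is $\chi_A$. For functions $f,g$ on a probability space $(\Omega,\PP)$ with values in a Hilbert space $H$, we write $|f|$ for the pointwise norm and $\langle f,g\rangle$ for the integral of the pointwise inner product. If $\Omega$ is atomless, $H\neq\{0\}$, and $1<s<\infty$, then $L_s(\Omega;H)$ is isomorphic to $L_s$, and so it has an unconditional basis. We denote by $(h_I)_{I\in\mathcal{D}}$ the $L_\infty$-normalized Haar system, indexed by the dyadic intervals, and by $L_s^0$ its closed linear span in $L_s$. The space $L_s^0$ is isomorphic to $L_s$.

\subsection{Factorization of operators}

\begin{dfn}
An operator $T:Y\to Z$ between Banach spaces is called \emph{singular} if there are no operators $A:L_p\to Y$ and $B:Z\to L_p$ with $BTA=id$.
\end{dfn}

Thus, $\M_p$ is the set of singular operators on $L_p$. For the fact that it is the largest proper ideal of $\mathcal{L}(L_p)$, see \cite[Section 9]{jmst} or \cite[Sections 1 and 3]{djs}. A composition with a singular factor is clearly singular.

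\begin{rem}\label{projections}
Let $P$ be a projection onto a proper complemented subspace $Z$ of $L_p$. By Pe\l czy\'nski's decomposition method, $Z$ contains no complemented copy of $L_p$. Therefore $P\in\M_p$, and $P=P^k\in\M_p^k$ for all $k$. This proves $\mathcal{J}_p\subset\M_p^k$. The same argument gives $\mathcal{J}_q\subset\M_q^k$.
\end{rem}

The following is the factorization property of the Haar system \cite{andrew}; see also \cite{llm}.

\begin{thm}\label{andrew}
An operator $T:L_p^0\to L_p^0$ with $\inf_{I\in\mathcal D}|I|^{-1}\langle Th_I,h_I\rangle>0$ is not singular.
\end{thm}

\subsection{Square functions and Walsh functions}

A \emph{family} is a finite indexed collection of vectors. Operators and scalars act on families termwise. For families $\bx=(x_i)$ and $\by=(y_i)$ of $H$-valued functions with a common index set, we write
\[S(\by)=\Big(\sum_i|y_i|^2\Big)^{1/2}\quad\text{and}\quad\langle\bx,\by\rangle=\sum_i\langle x_i,y_i\rangle.\]
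Let $(\varepsilon_i)$ be independent random signs, $1<s<\infty$, and $1\leq m<\infty$. The Kahane-Khintchine inequalities and the unconditionality of the Haar system give
\begin{equation}\label{khintchine}
\Big(\E\Big\|\sum_i\varepsilon_iy_i\Big\|_s^m\Big)^{1/m}\sim\|S(\by)\|_s,\qquad
\Big\|\sum_Ic_Ih_I\Big\|_s\sim\Big\|\Big(\sum_Ic_I^2\chi_I\Big)^{1/2}\Big\|_s,
\end{equation}
with constants depending only on $s$ and $m$.

For a countable set $V$, we equip $\{-1,1\}^V$ with the uniform product measure and denote its coordinate functions by $(r_v)_{v\in V}$. For a finite set $\Lambda\subset V$, the Walsh function $w_\Lambda=\prod_{v\in\Lambda}r_v$ has degree $\#\Lambda$. Bonami's inequality \cite{bonami} states that $\|f\|_4\leq3^{d/2}\|f\|_2$ if $f$ has degree at most $d$. By duality, the part $g_{\leq d}$ of degree at most $d$ of a function $g\in L_2$ satisfies
\begin{equation}\label{bonami}
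\|g_{\leq d}\|_2\leq3^{d/2}\|g\|_{4/3}.
\end{equation}

We write $\Delta=\{-1,1\}^\N$, and we let $\mathcal{Q}_n$ be the partition of $\Delta$ determined by the first $n$ coordinates. A finite atomless measure $\lambda$ on $\Delta$ satisfies $\max_{Q\in\mathcal{Q}_n}\lambda(Q)\to0$. A \emph{random measure} is a collection $\mu=(\mu_t)_{t\in[0,1]}$ of finite positive Borel measures on $\Delta$ such that, for every Borel set $B$, the function $\mu(B):t\mapsto\mu_t(B)$ is Borel.

\section{Fine sequences and singular operators}\label{fine section}

We test operators against families of functions whose supports become arbitrarily fine, and we describe the behavior of singular operators under such tests. Throughout this section, $Z$ is a subspace of $L_p$, $(\Omega,\PP)$ is a probability space, and $H$ is a Hilbert space.

\subsection{Fine sequences and their limit measures}

\begin{dfn}\label{fine}
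Let $\kappa=(\kappa_v)$ be a countable collection of finitely valued random variables on $\Omega$. A \emph{$\kappa$-fine sequence} in $Z\times L_\infty(\Omega;H)$ is a sequence of pairs $(\bx^n,\by^n)$, where $\bx^n$ is a family in $Z$ and $\by^n$ is a family in $L_\infty(\Omega;H)$ with the same index set, such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item We have $\sup_n\|S(\bx^n)\|_p<\infty$, and $S(\by^n)\leq1$ for all $n$.
\item For every $v$ and all sufficiently large $n$, each member of $\by^n$ vanishes outside some level set of $\kappa_v$.
\end{enumerate}
Indices for which the member of $\by^n$ is zero are always deleted.
\end{dfn}

A \emph{mixture} of finitely many pairs $(\bx^l,\by^l)$ is the concatenation of the pairs $(t_l^{1/2}\bx^l,t_l^{1/2}\by^l)$, where $t_l>0$ and $\sum_l t_l=1$. For any operator $T$, this operation replaces the quantities $S(T\bx)^2$, $S(\by)^2$, and $\langle T\bx,\by\rangle$ by their convex combinations. A \emph{tail mixture} of $(\bx^n,\by^n)_n$ is a sequence whose $n$th term is a mixture of pairs $(\bx^l,\by^l)$ with $l\geq n$. A tail mixture of a $\kappa$-fine sequence is $\kappa$-fine.

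\begin{ntt}
We regard a measurable map $\kappa:\Omega\to\Delta$ as the collection of its coordinates. Given a $\kappa$-fine sequence and a clopen set $B\subset\Delta$, we denote by $(\bx^n_B,\by^n_B)$ the pair obtained by keeping the indices $i$ for which $y_i$ vanishes outside $[\kappa\in B]$. A finite clopen partition of $\Delta$ thereby induces a partition of the $n$th index set, for all large $n$.
\end{ntt}

\begin{lem}\label{limit measures}
Let $\kappa:\Omega\to\Delta$ have distribution $\lambda$, and let $R:Z\to L_2(\Omega;H)$ be an operator. Every $\kappa$-fine sequence has a tail mixture $(\bx^n,\by^n)_n$ for which there exist a random measure $\mu$ and a finite signed measure $\tau\ll\lambda$ such that, for every clopen set $B$,
\[S(\bx^n_B)^2\to\mu(B)\text{ in }L_{p/2}\quad\text{and}\quad\langle R\bx^n_B,\by^n_B\rangle\to\tau(B).\]
We call $\mu$ and $\tau$ the \emph{limit measures} relative to $R$.
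\end{lem}

\begin{proof}
The functions $S(\bx_B^n)^2$ are bounded in the reflexive space $L_{p/2}$. By \eqref{khintchine}, there is a constant $C$ such that
\[|\langle R\bx^n_B,\by^n_B\rangle|\leq\|S(R\bx^n)\|_2\|S(\by_B^n)\|_2\leq C\lambda(B)^{1/2}.\]
There are countably many clopen sets. Along a subsequence, the functions therefore converge weakly, and the scalars converge, for all of them. Mazur's theorem, applied at the $n$th step to the first $n$ clopen sets simultaneously, gives a tail mixture for which the convergence is in norm.

The limits $\mu(B)$ and $\tau(B)$ are finitely additive in $B$. Thus, for almost every $t$, the map $B\mapsto\mu(B)(t)$ is positive and finitely additive on the clopen sets, and by compactness it extends to a Borel measure $\mu_t$. We put $\mu_t=0$ for the remaining $t$. By the monotone class theorem, $\mu$ is a random measure. Likewise, the bounded set function $\tau$ extends to a signed measure. The inequality $|\tau(B)|\leq C\lambda(B)^{1/2}$ extends to all Borel sets, so $\tau\ll\lambda$.
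\end{proof}

\begin{rem}\label{approximation}
In this setting, define the finite measure
\[\bar\mu(B)=\int_0^1\mu_t(\Delta)^{p/2-1}\mu_t(B)\,dt.\]
For every Borel function $u\geq0$ on $\Delta$, H\"older's inequality gives
\begin{equation}\label{control}
\int_0^1\Big(\int_\Delta u\,d\mu_t\Big)^{p/2}dt\leq\int_\Delta u^{p/2}\,d\bar\mu.
\end{equation}
Every Borel set $G$ can be approximated by clopen sets with respect to the measure $\lambda+|\tau|+\bar\mu$. Hence there are clopen sets $B$ for which $\lambda(B\triangle G)$, $|\tau(B)-\tau(G)|$, and $\|\mu(B)-\mu(G)\|_{p/2}$ are simultaneously as small as we wish. If $G$ is contained in a clopen set $C$, we may take $B\subset C$.
\end{rem}

\subsection{A factorization criterion}

The following proposition is related to the theorem that sign embeddings on $L_q$ preserve copies of $L_q$; see \cite[Section 9]{jmst} and \cite[Theorem 3.4]{djs}. We need a version for families and for operators defined on subspaces, and we prove it in full.

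\begin{prop}\label{criterion}
Let $T:Z\to L_p(\Omega;H)$ be singular, and let $\kappa:\Omega\to\Delta$ have an atomless distribution $\lambda$. Then $\langle T\bx^n,\by^n\rangle\to0$ for every $\kappa$-fine sequence $(\bx^n,\by^n)_n$.
\end{prop}

\begin{proof}
Suppose otherwise. Pass to a subsequence, replace $T$ by $-T$ if necessary, and apply Lemma \ref{limit measures}. We may then assume that the sequence has limit measures $\mu$ and $\tau$ relative to $T$, with $\tau(\Delta)>0$. Since $\tau\ll\lambda$, the Lebesgue decomposition of $\bar\mu$ yields a Borel set $G$ with $\lambda(G)>0$ and constants $\eta,K>0$ such that $\tau\geq\eta\lambda$ and $\bar\mu\leq K\lambda$ on the subsets of $G$.

By repeatedly halving $G$, choose Borel sets $(G_I)_{I\in\mathcal{D}}$ that are nested like the dyadic intervals and satisfy $\lambda(G_I)=|I|\lambda(G)$. Put $g_I=\mu(G_I)^{1/2}$ and $f_I=\chi_{[\kappa\in G_I]}$. By \eqref{control} and \eqref{khintchine}, for finitely supported scalars $(c_I)$,
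\begin{equation}\label{domination}
\begin{split}
\Big\|\Big(\sum_Ic_I^2g_I^2\Big)^{1/2}\Big\|_p&\lesssim\Big\|\sum_Ic_Ih_I\Big\|_p,\\
\Big\|\Big(\sum_Ic_I^2f_I^2\Big)^{1/2}\Big\|_q&\lesssim\Big\|\sum_Ic_Ih_I\Big\|_q.
\end{split}
\end{equation}
Fix unconditional bases of $L_p$ and $L_q(\Omega;H)$. In the rest of the proof, coordinates and blocks refer to these bases.

\smallskip
\noindent\emph{Step 1.} Let $I\in\mathcal{D}$, $N\in\N$, and $\epsilon>0$. We find commonly indexed families $\bu$ in $Z$ and $\bv$ in $L_\infty(\Omega;H)$, whose members have their first $N$ coordinates equal to zero, such that
\begin{equation}\label{three estimates}
\begin{gathered}
\big\|(S(\bu)^2-g_I^2)_+\big\|_{p/2}<\epsilon,\qquad
\big\|(S(\bv)^2-f_I^2)_+\big\|_{p/2}<\epsilon,\\
|\langle T\bu,\bv\rangle-\tau(G_I)|<\epsilon.
\end{gathered}
\end{equation}
By Remark \ref{approximation}, there is a clopen set $B$ such that, for all large $n$, the pair $(\bx,\by)=(\bx^n_B,\by^n_B)$ satisfies \eqref{three estimates} with $\epsilon/2$. Let $\mathcal{I}$ be its index set. Applying the first $N$ coordinate functionals to $\bx$ and to $\by$ produces $2N$ vectors in $\ell_2(\mathcal{I})$. Let $\mathcal{O}$ be an orthonormal basis of their span, and let $(\Pi_{ij})$ be the matrix of the orthogonal projection onto $\mathcal{O}^\perp$. Define
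\[u_i=\sum_j\Pi_{ij}x_j\quad\text{and}\quad v_i=\sum_j\Pi_{ij}y_j.\]
The first $N$ coordinates of these vectors vanish. Moreover, $S(\bu)\leq S(\bx)$, $S(\bv)\leq S(\by)$, and
\[\langle T\bx,\by\rangle-\langle T\bu,\bv\rangle=\sum_{\alpha\in\mathcal{O}}\Big\langle T\sum_i\alpha_ix_i,\sum_i\alpha_iy_i\Big\rangle.\]
Pointwise, we have $|\sum_i\alpha_ix_i|\leq S(\bx)$ and $|\sum_i\alpha_iy_i|^2\leq\sum_i\alpha_i^2\chi_{\supp(y_i)}$. The above difference is therefore at most
\[2N\|T\|\,\|S(\bx)\|_p\max_i\PP(\supp(y_i))^{1/2}\]
in absolute value. This tends to zero as $n\to\infty$, because the sequence is $\kappa$-fine and $\lambda$ is atomless.

\smallskip
\noindent\emph{Step 2.} We now pass to block sequences. Fix $I\in\mathcal D$ and $N_1\in\N$. For $s=1,2,\ldots$, apply Step 1 with $N=N_s$ and $\epsilon=1/s$ to obtain $(\bu^s,\bv^s)$. Then choose $N_{s+1}>N_s$ so that the tails beyond $N_{s+1}$ of all the members of $\bu^s$ and $\bv^s$ have total norm at most $2^{-s}|I|^3$. Using independent random signs, define
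\[\xi_s=\sum_i\varepsilon_i^su_i^s\quad\text{and}\quad\zeta_s=\sum_i\varepsilon_i^sv_i^s.\]
The triples $(\xi_s^2,|\zeta_s|^2,\langle T\xi_s,\zeta_s\rangle)$ are independent random vectors in the space $L_{p/2}\oplus L_{p/2}(\Omega)\oplus\R$. Their means are $(S(\bu^s)^2,S(\bv^s)^2,\langle T\bu^s,\bv^s\rangle)$, and their second moments are bounded by \eqref{khintchine}. This space has type $\min\{p/2,2\}>1$, so the weak law of large numbers applies. Hence, for some $m$ and some realization of the signs, the families
\[\bu_I=(m^{-1/2}\xi_s)_{s=1}^m\quad\text{and}\quad\bv_I=(m^{-1/2}\zeta_s)_{s=1}^m\]
satisfy \eqref{three estimates} with $\epsilon=\min\{|I|^6,\tau(G_I)/2\}$. In particular,
\begin{equation}\label{upper square}
\|(S(\bu_I)-g_I)_+\|_p\leq|I|^3\quad\text{and}\quad\|(S(\bv_I)-f_I)_+\|_q\leq|I|^3.
\end{equation}
By averaging, there are signs $(\vartheta_s)$ such that the vectors $x_I=m^{-1/2}\sum_s\vartheta_s\xi_s$ and $y_I=m^{-1/2}\sum_s\vartheta_s\zeta_s$ satisfy
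\begin{equation}\label{large diagonal}
\langle Tx_I,y_I\rangle\geq\langle T\bu_I,\bv_I\rangle\geq\eta\lambda(G)|I|/2.
\end{equation}

\smallskip
\noindent\emph{Step 3.} Perform Step 2 successively for all $I\in\mathcal{D}$, each time starting beyond the coordinates already used. Up to perturbations of total norm at most $|I|^3$ for each $I$, the members of all the families $\bu_I$ are then disjoint blocks. By unconditionality, \eqref{khintchine}, and \eqref{upper square},
\[\Big\|\sum_Ic_Ix_I\Big\|_p\lesssim\Big\|\Big(\sum_Ic_I^2g_I^2\Big)^{1/2}\Big\|_p+\sum_I|I|^3|c_I|.\]
Since $|I||c_I|\leq\|\sum_Jc_Jh_J\|_1$, the last sum is at most $2\|\sum_Jc_Jh_J\|_1$. By \eqref{domination}, the assignment $Ah_I=x_I$ defines an operator $A:L_p^0\to Z$. In the same way, $A'h_I=y_I$ defines an operator $A':L_q^0\to L_q(\Omega;H)$. Identify the dual of $L_q^0$ isomorphically with $L_p^0$. By \eqref{large diagonal} and Theorem \ref{andrew}, the operator $(A')^*TA$ is not singular, which is a contradiction.
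\end{proof}

\subsection{Atoms and subgroups}

We show that, after a singular operator has been applied, a limit random measure has no atoms outside a fixed countable set. We then prove that atomless measures give certain subgroups of $\Delta$ approximately their proportional share of the total mass.

\begin{prop}\label{no atoms}
Let $T:Z\to L_p$ be singular, let $\kappa:\Omega\to\Delta$ be measurable, and let $(\bx^n,\by^n)_n$ be a $\kappa$-fine sequence. Assume that $\mu$ is a random measure such that $S(T\bx^n_B)^2\to\mu(B)$ in $L_{p/2}$ for every clopen set $B$. Then there is a set $G\subset\Delta$ with countable complement such that $\mu_t|_G$ is atomless for almost every $t$.
\end{prop}

\begin{proof}
Let $G$ be the complement of the set of atoms of the finite measure $B\mapsto\int_0^1\mu_t(B)\,dt$. Thus, for each fixed $z\in G$, we have $\mu_t(\{z\})=0$ for almost every $t$. Suppose that the conclusion fails.

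The set $\{(t,z)\in[0,1]\times G:\mu_t(\{z\})>0\}$ is Borel, and its section at each $t$ is countable. By the Lusin-Novikov theorem \cite[Theorem 18.10]{kechris}, its projection $E\subset[0,1]$ is Borel, and there is a Borel map $\sigma:E\to G$ such that $a(t)=\mu_t(\{\sigma(t)\})>0$ on $E$. By assumption, $E$ has positive measure, and by the choice of $G$, every fiber of $\sigma$ is null. Extend $\sigma$ by a Borel injection of $[0,1]\setminus E$ into $\Delta$. Then $\sigma:[0,1]\to\Delta$ has an atomless distribution.

For $N\in\N$, choose $n=n(N)$ so large that $\mathcal{Q}_N$ partitions the index set of $\bx^n$ and
\[\sum_{Q\in\mathcal{Q}_N}\|S(T\bx^n_Q)-\mu(Q)^{1/2}\|_1\leq1/N.\]
For an index $i$ of $\bx_Q^n$, define $v_i=\chi_{[\sigma\in Q]}Tx_i/S(T\bx^n_Q)$, with $0/0=0$. Denote the resulting family by $\bv^N$. Then $(\bx^{n(N)},\bv^N)_N$ is a $\sigma$-fine sequence in $Z\times L_\infty[0,1]$, and
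\[\langle T\bx^{n(N)},\bv^N\rangle=\sum_{Q\in\mathcal{Q}_N}\int_{[\sigma\in Q]}S(T\bx^{n(N)}_Q)\,dt\geq\int_Ea(t)^{1/2}\,dt-\frac1N.\]
This contradicts Proposition \ref{criterion}.
\end{proof}

The next lemma rests on Wiener's observation that the Fourier coefficients of an atomless measure tend to zero on average.

\begin{lem}\label{wiener}
Let $\mu$ be a random measure such that $\mu(\Delta)\in L_{p/2}$ and almost every $\mu_t$ is atomless. Let $\tau$ be an atomless finite signed measure on $\Delta$, and let $\epsilon>0$. There exist pairwise disjoint non-empty finite sets $\gamma_1,\gamma_2,\ldots\subset\N$ such that the sets $C_m=[w_{\gamma_1}=\cdots=w_{\gamma_m}=1]$ satisfy
\[\|2^m\mu(C_m)-\mu(\Delta)\|_{p/2}+|2^m\tau(C_m)-\tau(\Delta)|\leq\epsilon,\quad m\in\N.\]
\end{lem}

\begin{proof}
Write $\hat\mu_t(\gamma)=\int w_\gamma\,d\mu_t$ and $\hat\tau(\gamma)=\int w_\gamma\,d\tau$, and put $c(\gamma)=\|\hat\mu(\gamma)\|_{p/2}+|\hat\tau(\gamma)|$. By Parseval's identity, for almost every $t$,
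\[2^{-n}\sum_{\gamma\subset\{1,\ldots,n\}}\hat\mu_t(\gamma)^2=\sum_{Q\in\mathcal{Q}_n}\mu_t(Q)^2\to0.\]
Since $|\hat\mu_t(\gamma)|\leq\mu_t(\Delta)$, the averages of $|\hat\mu_t(\gamma)|^{p/2}$ also tend to zero, and they are dominated by $\mu_t(\Delta)^{p/2}$. The same identity applies to $\tau$. By dominated convergence and Jensen's inequality, the average of $c(\gamma)$ over $\gamma\subset\{1,\ldots,n\}$ tends to zero.

Assume that $\gamma_1,\ldots,\gamma_{m-1}\subset\{1,\ldots,N\}$ have been chosen. The average of $\sum_{\beta\subset\{1,\ldots,N\}}c(\beta\cup\gamma)$ over $\gamma\subset\{N+1,\ldots,n\}$ tends to zero as $n\to\infty$. We may therefore choose a non-empty finite set $\gamma_m$, with $\min\gamma_m>N$, for which this sum is at most $2^{-m}\epsilon$.

With this choice, the sum of $c(\gamma)$ over all non-empty finite unions $\gamma$ of the sets $\gamma_l$ is at most $\epsilon$. The conclusion follows by expanding $2^m\chi_{C_m}=\prod_{l=1}^m(1+w_{\gamma_l})$.
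\end{proof}

\section{Towers and their mixed-norm spaces}\label{tower section}

We fix $k\in\N$ and construct chains of $k$ singular inclusions. Each chain comes from a collection of independent signs arranged in $k+1$ levels, in which the signs on one level decide which signs on the higher levels are erased.

\subsection{Towers}

\begin{dfn}
A \emph{tower} consists of pairwise disjoint non-empty countable sets of vertices $V_0,\ldots,V_k$, called its levels, together with the following data for each $0\leq j<k$ and $v\in V_{j+1}$:
\begin{enumerate}[label=(\alph*)]
\item a non-empty finite set $\pi(v)\subset V_j$, the set of parents of $v$, and
\item an event $F_v$ that depends only on the coordinates $(r_u)_{u\in\pi(v)}$.
\end{enumerate}
The underlying probability space is $\Omega=\Omega_0\times\cdots\times\Omega_k$, where $\Omega_j=\{-1,1\}^{V_j}$. Its points are written $(\omega_0,\ldots,\omega_k)$.
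\end{dfn}

\begin{ntt}
Let $v\in V_i$. Its sets of ancestors $\pi_j(v)\subset V_j$ are defined by $\pi_i(v)=\{v\}$ and $\pi_j(v)=\bigcup_{u\in\pi_{j+1}(v)}\pi(u)$ for $j<i$. For $j<i$, let
\[E_j(v)=\bigcap_{u\in\pi_{j+1}(v)}F_u.\]
This event depends only on the coordinates in $\pi_j(v)$. We define $\{-1,0,1\}$-valued functions by
\begin{equation}\label{erasure}
r_v^i=r_v\quad\text{and}\quad r_v^j=\chi_{E_j(v)}\,r_v^{j+1},\quad j<i.
\end{equation}
For $0\leq j\leq k$, let $\G_j=\sigma(r_v^j:v\in V_j\cup\cdots\cup V_k)$. Finally, for $d\in\N$, let
\[\rho(d)=\sup\PP\Big(\bigcap_{v\in\Lambda}E_j(v)\Big),\]
where the supremum is over all $0\leq j<k$ and all finite sets $\Lambda\subset V_{j+1}\cup\cdots\cup V_k$ with $\#\Lambda>d$.
\end{ntt}

\begin{exa}\label{parity}
The \emph{parity tower} has levels $W_0,\ldots,W_k$, where $W_0=\N$ and $W_{j+1}$ is a disjoint copy of the set of non-empty finite subsets of $W_j$. For $v\in W_{j+1}$, we let $\pi(v)=v$ and $F_v=[\prod_{u\in v}r_u=1]$.

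This tower satisfies $\rho(d)\to0$. Indeed, for $j$ and $\Lambda$ as above, let $\Gamma=\bigcup_{v\in\Lambda}\pi_{j+1}(v)$. The characters $w_u$, $u\in\Gamma$, of the group $\Omega_j$ are distinct, and $\bigcap_{v\in\Lambda}E_j(v)$ is the annihilator of the group that they generate. Hence its probability is at most $1/\#\Gamma$. On the other hand, the number of vertices $v$ with $\pi_{j+1}(v)\subset\Gamma$ is bounded by a function of $\#\Gamma$ and $k$. Therefore $\#\Gamma\to\infty$ as $\#\Lambda\to\infty$.
\end{exa}

We call a tower \emph{admissible} if $\rho(d)\to0$ and it is the levelwise disjoint union of the parity tower with a countable, possibly empty, collection of other towers.

\subsection{The inclusion operators}

Fix an admissible tower. Let $H_0=\R$ and $H_j=L_2(\Omega_0\times\cdots\times\Omega_{j-1})$ for $1\leq j\leq k$. Note that $\G_j$-measurable functions depend only on $\omega_j,\ldots,\omega_k$.

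\begin{dfn}
For $0\leq j\leq k$, let $Y_j=L_p(\G_j;H_j)$. We regard $Y_j$ as the space of $\sigma(\omega_0,\ldots,\omega_{j-1})\vee\G_j$-measurable functions $f$ on $\Omega$ for which
\[\|f\|_{Y_j}=\Big\|\Big(\int f^2\,d\omega_0\cdots d\omega_{j-1}\Big)^{1/2}\Big\|_p<\infty.\]
\end{dfn}

Every $Y_j$ is isomorphic to $L_p$, and $\|f\|_2\leq\|f\|_{Y_j}$. We have $Y_k=L_p(\Omega_k;H_k)$, while $Y_0=L_p(\G_0)$ is lattice isometric to $L_p$. By \eqref{erasure}, $\G_j\subset\sigma(\omega_j)\vee\G_{j+1}$. Therefore $Y_j\subset Y_{j+1}$, and by Jensen's inequality this inclusion has norm one. We denote the composition of these $k$ inclusions by
\[D:Y_0\to Y_k.\]

\begin{prop}\label{singular inclusions}
Let $\theta=\min\{2/p,1-2/p\}$. For $0\leq j<k$, $d\in\N$, $0<\delta<1$, and $f\in Y_j$,
\begin{equation}\label{smoothing}
\|f\|_{Y_{j+1}}\leq\delta^{-1/2}\|f\|_2+\big(\rho(d)^{1/2}+3^{d/2}\delta^{1/4}\big)^\theta\|f\|_{Y_j}.
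\end{equation}
In particular, each inclusion $Y_j\to Y_{j+1}$ is $\ell_p$-strictly singular, and hence singular.
\end{prop}

\begin{proof}
Let $\E_j$ denote integration with respect to $\omega_j$. Put $V'=V_{j+1}\cup\cdots\cup V_k$ and
\[\mathcal{H}=\sigma(\omega_j)\vee\sigma(\chi_{E_j(v)}r_v:v\in V').\]
For $v\in V'$, the function $r_v^{j+1}$ depends only on $r_v$ and on the signs $r_u$ of the ancestors $u\in V'$ of $v$. These ancestors satisfy $E_j(v)\subset E_j(u)$. Thus $r_v^j$ is $\mathcal H$-measurable, and so $\G_j\subset\mathcal{H}$. Furthermore, for every finite set $\Lambda\subset V'$,
\[\E(w_\Lambda|\mathcal{H})=w_\Lambda\prod_{v\in\Lambda}\chi_{E_j(v)}.\]
These functions are pairwise orthogonal, and they have $L_2$-norm at most $\rho(d)^{1/2}$ when $\#\Lambda>d$.

Let $g\in L_2(\G_j)$, and let $h$ be the part of $\E_jg$ of degree greater than $d$. Then
\[\|h\|_2^2=\langle g,h\rangle=\langle g,\E(h|\mathcal{H})\rangle\leq\rho(d)^{1/2}\|g\|_2\|h\|_2.\]
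If $g$ is supported on a set of probability at most $\delta$, then \eqref{bonami} and H\"older's inequality give
\[\|\E_jg-h\|_2\leq3^{d/2}\|g\|_{4/3}\leq3^{d/2}\delta^{1/4}\|g\|_2.\]
Put $\epsilon=\rho(d)^{1/2}+3^{d/2}\delta^{1/4}$. We have shown that, for $G\in\G_j$ with $\PP(G)\leq\delta$, the positive operator $g\mapsto\E_j(\chi_Gg)$ has norm at most $\epsilon$ from $L_2(\G_j)$ to $L_2(\Omega)$. It is a contraction for the $L_1$- and $L_\infty$-norms. By the Riesz-Thorin theorem, it has norm at most $\epsilon^{2\theta}$ from $L_{p/2}(\G_j)$ to $L_{p/2}(\Omega)$.

Now let $f\in Y_j$, $g=\int f^2\,d\omega_0\cdots d\omega_{j-1}$, and $G=[g>\delta^{-1}\|g\|_1]$. Then $\PP(G)\leq\delta$, and
\[\|f\|_{Y_{j+1}}^2=\|\E_jg\|_{p/2}\leq\delta^{-1}\|g\|_1+\epsilon^{2\theta}\|g\|_{p/2}=\delta^{-1}\|f\|_2^2+\epsilon^{2\theta}\|f\|_{Y_j}^2.\]
This proves \eqref{smoothing}. By choosing first $d$ and then $\delta$, we can make $\epsilon$ arbitrarily small. Hence, on any subspace on which the inclusion is bounded below, the norm of $Y_j$ is equivalent to the $L_2$-norm. Such a subspace is not isomorphic to $\ell_p$.
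\end{proof}

\section{The trace of a product of singular operators}\label{trace section}

We continue with a fixed admissible tower. The operator $D$ is a product of $k$ singular operators, and we now separate it from the products of $k+1$ singular operators.

\begin{dfn}
Enumerate the vertices of the tower. Let $\mathcal{P}_n$ be the partition of $\Omega$ generated by the functions $r_v^0$ of the first $n$ vertices, with null sets discarded. Fix a free ultrafilter $\mathcal{U}$ on $\N$. For an operator $T:Y_0\to Y_k$, define
\[\tr(T)=\lim_{n\to\mathcal{U}}\sum_{P\in\mathcal{P}_n}\langle T\chi_P,\chi_P\rangle.\]
\end{dfn}

The $n$th sum is the average of $\langle T\xi,\xi\rangle$ over the functions $\xi=\sum_{P\in\mathcal P_n}\pm\chi_P$, which satisfy $|\xi|=1$. Therefore $\tr$ is a linear functional with $|\tr(T)|\leq\|T\|$ and $\tr(D)=1$.

\begin{thm}\label{trace theorem}
Let $Z_0=Y_0$, let $Z_1,\ldots,Z_k$ be subspaces of $L_p$, and let $Z_{k+1}=Y_k$. If the operators $T_j:Z_j\to Z_{j+1}$, $0\leq j\leq k$, are singular, then
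\[\tr(T_k\cdots T_1T_0)=0.\]
In particular, $D$ has distance one from the linear span of all such products.
\end{thm}

\begin{proof}
We identify $Z_0$ with $L_p$ through a lattice isometry. Write $\Omega^j=\Omega_j\times\cdots\times\Omega_k$. For each $j$, we have $Y_k\subset L_2(\Omega)=L_2(\Omega^j;H_j)$, and the pairing $\langle\cdot,\cdot\rangle$ is the same for all $j$. The square function does depend on $j$: when a family is viewed as $H_{j+1}$-valued instead of $H_j$-valued, $S(\by)^2$ is replaced by its integral with respect to $\omega_j$.

Recall that $W_0,\ldots,W_k$ are the levels of the parity tower. For an infinite set $W\subset W_j$, let $\kappa^W$ be the collection of the functions $r_v^j$, where $v\in W_j\cup\cdots\cup W_k$ and $\pi_j(v)\subset W$. These are random variables on $\Omega^j$, and they include $r_v$ for all $v\in W$.

\begin{clm}
Let $0\leq j\leq k$, and let $W\subset W_j$ be infinite. For every $\kappa^W$-fine sequence $(\bx^n,\by^n)_n$ in $Z_j\times L_\infty(\Omega^j;H_j)$,
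\[\langle T_k\cdots T_j\bx^n,\by^n\rangle\to0.\]
\end{clm}

The theorem follows by taking $j=0$, $W=W_0$, and $\bx^n=\by^n=(\chi_P)_{P\in\mathcal{P}_n}$. We prove the claim by downward induction on $j$. For $j=k$, we have $\kappa^W=(r_v)_{v\in W}$, and the claim is Proposition \ref{criterion}.

Let $j<k$, assume the claim for $j+1$, and put $R=T_k\cdots T_{j+1}$. Suppose that the claim fails for $j$. After passing to a subsequence and possibly replacing $\bx^n$ by $-\bx^n$, there is $\eta>0$ such that
\[\langle RT_j\bx^n,\by^n\rangle\geq3\eta,\quad n\in\N.\]
Identify $\{-1,1\}^W$ with $\Delta$, and let $\kappa=(r_v)_{v\in W}:\Omega^j\to\Delta$. The sequence $(T_j\bx^n,\by^n)_n$ is $\kappa$-fine, by \eqref{khintchine}. Tail mixtures commute with $T_j$, and they preserve both $\kappa^W$-fineness and the above inequality. By Lemma \ref{limit measures}, we may therefore assume that $(T_j\bx^n,\by^n)_n$ has limit measures $\mu$ and $\tau$ relative to $R$. The measure $\tau$ is atomless, and $\tau(\Delta)\geq3\eta$.

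The operator $T_j$ remains singular when regarded as an operator into $L_p$. Proposition \ref{no atoms} gives a set $G$ with countable complement such that almost every $\mu_t|_G$ is atomless. Apply Lemma \ref{wiener} to $\mu|_G$ and $\tau=\tau|_G$. We obtain pairwise disjoint non-empty finite sets $\gamma_1,\gamma_2,\ldots\subset W$ such that the corresponding sets $C_m$ satisfy
\[\sup_m\|2^m\mu(C_m\cap G)\|_{p/2}<\infty\quad\text{and}\quad2^m\tau(C_m\cap G)\geq2\eta,\quad m\in\N.\]
By Remark \ref{approximation}, there are clopen sets $B_m\subset C_m$ with $\sup_m\|2^m\mu(B_m)\|_{p/2}<\infty$ and $2^m\tau(B_m)>\eta$. We may thus choose $n(1)<n(2)<\cdots$ such that the families
\[\bu^m=2^{m/2}\,T_j\bx^{n(m)}_{B_m}\quad\text{and}\quad\bv^m=2^{m/2}\,\by^{n(m)}_{B_m}\]
satisfy
\begin{equation}\label{renormalized}
\sup_m\|S(\bu^m)\|_p<\infty\quad\text{and}\quad\langle R\bu^m,\bv^m\rangle>\eta,\quad m\in\N.
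\end{equation}

Each $\gamma_l$ is a vertex in $W_{j+1}$. Put $W'=\{\gamma_l:l\in\N\}$. We show that $(\bu^m,\bv^m)_m$ is a $\kappa^{W'}$-fine sequence in $Z_{j+1}\times L_\infty(\Omega^{j+1};H_{j+1})$. The members of $\bv^m$ vanish outside the event
\[[\kappa\in C_m]=F_{\gamma_1}\cap\cdots\cap F_{\gamma_m},\]
which depends only on $\omega_j$ and has probability $2^{-m}$. As an $H_j$-valued family, $\bv^m$ satisfies $S(\bv^m)^2\leq2^m\chi_{[\kappa\in C_m]}$. Integrating with respect to $\omega_j$, we see that it satisfies $S(\bv^m)\leq1$ as an $H_{j+1}$-valued family.

Next, fix $v\in W_{j+1}\cup\cdots\cup W_k$ with $\pi_{j+1}(v)\subset W'$. Then $\pi_j(v)\subset W$. Hence, for large $m$, each member of $\bv^m$ vanishes outside a level set of $r_v^j$. For large $m$ we also have $\pi_{j+1}(v)\subset\{\gamma_1,\ldots,\gamma_m\}$, and so $[\kappa\in C_m]\subset E_j(v)$. By \eqref{erasure}, the functions $r_v^j$ and $r_v^{j+1}$ coincide on $[\kappa\in C_m]$. Thus each member of $\bv^m$ vanishes outside a level set of $r_v^{j+1}$.

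The sequence $(\bu^m,\bv^m)_m$ is therefore $\kappa^{W'}$-fine, and \eqref{renormalized} contradicts the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
Take the parity tower with $k=1$ and isomorphisms $J:L_p\to Y_0$ and $J':Y_1\to L_p$, and put $T=J'DJ$. By Proposition \ref{singular inclusions}, $T$ is $\ell_p$-strictly singular. If a subspace $Z$ of $L_p$ contains no complemented copy of $L_p$, then all operators into $Z$ and all operators defined on $Z$ are singular. By Theorem \ref{trace theorem}, $T$ lies outside the closed linear span of the operators that factor through such subspaces. Together with Remark \ref{projections}, this proves both assertions for $p>2$.

Theorem \ref{trace theorem} also gives $T\notin\M_p^2$. Hence $T^*\notin\M_q^2$, and so $T^*\notin\mathcal{J}_q$. Finally, the adjoint of an $\ell_p$-strictly singular operator on $L_p$ is $\ell_q$-strictly singular, because every copy of $\ell_q$ in $L_q$ contains a complemented one (see \cite[Section 1]{js08}).
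\end{proof}

\section{Closed ideals between consecutive powers}\label{ideal section}

We add finite towers to the parity tower in order to control the constants in \eqref{smoothing} at a prescribed set of scales. This produces a continuum of inclusions such that the trace of each one vanishes on the ideals generated by all the others.

\begin{exa}\label{address}
Let $a,b\in\N$ and $\Sigma=\{-1,1\}^a$. We define the \emph{address tower} $\mathsf{A}(a,b)$. For every string $s\in\Sigma^j$, take an ordered block $V_s$ with $a$ vertices if $0\leq j<k$, and with $b$ vertices if $j=k$. The $j$th level is the disjoint union of the blocks $V_s$, $s\in\Sigma^j$. For $j<k$, $s\in\Sigma^j$, $x\in\Sigma$, and $v\in V_{s^\frown x}$, let
\[\pi(v)=V_s\quad\text{and}\quad F_v=[(r_u)_{u\in V_s}=x].\]
Every event $E_j(v)$ of this tower has probability $2^{-a}$.

Put $m=2^{ka}$ and $M=2^b$. For each point of $\Omega$, there is exactly one $s\in\Sigma^k$ such that $r_v^0\neq0$ for $v\in V_s$. Therefore, the $mM$ \emph{cells}
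\[[(r_v^0)_{v\in V_s}=x],\quad s\in\Sigma^k,\ x\in\{-1,1\}^b,\]
partition $\Omega$. Each cell is the intersection of an event of probability $1/m$ that depends on $\omega_0,\ldots,\omega_{k-1}$ with an event of probability $1/M$ that depends on $\omega_k$. Hence, in any admissible tower that includes $\mathsf{A}(a,b)$, every cell $C$ satisfies
\begin{equation}\label{cells}
\|\chi_C\|_{Y_0}=(mM)^{-1/p}\quad\text{and}\quad\|\chi_C\|_{L_q(\Omega_k;H_k)}=m^{-1/2}M^{-1/q}.
\end{equation}
\end{exa}

\begin{ntt}
Let $\theta$ be as in Proposition \ref{singular inclusions}, and let $\rho_\emptyset$ be the function $\rho$ of the parity tower. Choose positive integers $a_1<a_2<\cdots$ such that
\[m_l=2^{ka_l}\quad\text{and}\quad\epsilon_l=\big(2\cdot2^{-a_{l+1}/2}\big)^\theta\quad\text{satisfy}\quad\epsilon_lm_l\leq1/l.\]
We then choose positive integers $(b_l)$ recursively. Given $b_1,\ldots,b_{l-1}$, let $n_l$ be the total number of vertices of the towers $\mathsf{A}(a_i,b_i)$, $i<l$. Choose, in this order, $d_l>n_l$, $\delta_l\in(0,1)$, and $M_l=2^{b_l}$ such that
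\[\rho_\emptyset(d_l-n_l)\leq2^{-a_{l+1}},\quad3^{d_l/2}\delta_l^{1/4}\leq2^{-a_{l+1}/2},\quad\delta_l^{-1/2}M_l^{1/2-1/q}\leq1/l.\]
The last choice is possible because $q<2$. For a set $N\subset\N$ with infinite complement, let $\mathsf{T}_N$ be the disjoint union of the parity tower and the towers $\mathsf{A}(a_l,b_l)$, $l\in N$. We denote the associated objects by $\rho_N$, $Y_j^N$, $D_N$, and $\tr_N$.
\end{ntt}

\begin{lem}\label{gaps}
The tower $\mathsf{T}_N$ is admissible and, for every $l\notin N$,
\[\|D_Nf\|\leq\delta_l^{-1/2}\|f\|_2+\epsilon_l\|f\|_p,\quad f\in Y_0^N.\]
\end{lem}

\begin{proof}
Let $l\notin N$. A set of more than $d_l$ vertices of $\mathsf{T}_N$ contains either a vertex of some $\mathsf{A}(a_i,b_i)$ with $i>l$, or more than $d_l-n_l$ vertices of the parity tower. It follows that $\rho_N(d_l)\leq2^{-a_{l+1}}$. The function $\rho_N$ is non-increasing and the complement of $N$ is infinite, so $\rho_N(d)\to0$. The inequality follows from \eqref{smoothing} with $j=0$, $d=d_l$, and $\delta=\delta_l$, because the inclusion $Y_1^N\to Y_k^N$ has norm one.
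\end{proof}

\begin{prop}\label{biorthogonal}
Let $N,N'\subset\N$ have infinite complements, and assume that $N\setminus N'$ is infinite. For all operators $A:Y_0^N\to Y_0^{N'}$ and $B:Y_k^{N'}\to Y_k^N$,
\[\tr_N(BD_{N'}A)=0.\]
\end{prop}

\begin{proof}
We may assume $\|A\|,\|B\|\leq1$. Put $T=BD_{N'}A$ and fix $l\in N\setminus N'$. For all large $n$, the partition $\mathcal{P}_n$ of the tower $\mathsf{T}_N$ refines the partition into the cells of $\mathsf{A}(a_l,b_l)$. For each cell $C$, let $\xi_C=\sum\varepsilon_P\chi_P$, where the sum is over the sets $P\in\mathcal{P}_n$ contained in $C$ and the signs are random and independent. Then
\[\sum_{P\in\mathcal{P}_n}\langle T\chi_P,\chi_P\rangle=\E\sum_C\langle T\xi_C,\xi_C\rangle.\]
Fix a realization of the signs. The sum $\sum_C\|A\xi_C\|_2^2$ is the average of the numbers $\|A\sum_C\pm\xi_C\|_2^2$. Since $p>2$, it is at most one. By Lemma \ref{gaps}, the Cauchy-Schwarz inequality, and \eqref{cells},
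\[\sum_C\|T\xi_C\|\leq\delta_l^{-1/2}(m_lM_l)^{1/2}+\epsilon_l(m_lM_l)^{1/q}.\]
The second identity in \eqref{cells} now gives
\[\sum_C|\langle T\xi_C,\xi_C\rangle|\leq\delta_l^{-1/2}M_l^{1/2-1/q}+\epsilon_lm_l^{1/q-1/2}\leq2/l.\]
Thus $|\tr_N(T)|\leq2/l$ for infinitely many $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
By duality, it suffices to consider $p>2$. Fix $k\in\N$ and a collection $\mathcal{N}$ of $\mathfrak c$ infinite subsets of $\N$ with pairwise finite intersections. Each of these sets has infinite complement. For $N\in\mathcal{N}$, choose isomorphisms $J_N:L_p\to Y_0^N$ and $J_N':Y_k^N\to L_p$, and define
\[T_N=J_N'D_NJ_N\quad\text{and}\quad\phi_N(T)=\tr_N\big((J_N')^{-1}TJ_N^{-1}\big),\quad T\in\mathcal{L}(L_p).\]
By Proposition \ref{singular inclusions}, $T_N\in\M_p^k$. The functional $\phi_N$ is continuous, and $\phi_N(T_N)=1$. It vanishes on $\M_p^{k+1}$ by Theorem \ref{trace theorem}. By Proposition \ref{biorthogonal}, it also vanishes on $BT_{N'}A$ whenever $N'\in\mathcal N\setminus\{N\}$ and $A,B\in\mathcal{L}(L_p)$.

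For $\mathcal{A}\subset\mathcal{N}$, let $\mathcal{I}_\mathcal{A}$ be the closed ideal generated by $\M_p^{k+1}$ and $\{T_N:N\in\mathcal{A}\}$. Then $\M_p^{k+1}\subset\mathcal{I}_\mathcal{A}\subset\M_p^k$. If $N\notin\mathcal A$, then $\phi_N$ vanishes on $\mathcal{I}_\mathcal{A}$. Therefore $T_N\in\mathcal{I}_\mathcal{A}$ if and only if $N\in\mathcal{A}$, and $\mathcal{A}\mapsto\mathcal{I}_\mathcal{A}$ is an order embedding.

In particular, the powers of $\M_p$ are strictly decreasing. Each of them contains $\mathcal{J}_p$ by Remark \ref{projections}. Finally, $\mathcal{L}(L_p)$ has cardinality $\mathfrak c$, so it has at most $2^{\mathfrak c}$ ideals.
\end{proof}

\begin{rem}
Our argument uses only the inclusion $\mathcal{J}_p\subset\bigcap_{k=1}^\infty\M_p^k$. We do not know whether this inclusion is an equality. If it is, then $\mathcal{J}_p$ has an algebraic description that makes no reference to complemented subspaces.
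\end{rem}

\end{document}
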